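\documentclass{amsart}

\usepackage{amsthm,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\V}{\mathscr V}
\newcommand{\W}{\mathscr W}
\newcommand{\K}{\mathscr K}
\newcommand{\X}{\mathscr X}
\newcommand{\U}{\mathsf U}
\newcommand{\D}{\mathsf D}
\newcommand{\E}{\mathsf E}
\newcommand{\T}{\mathsf T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Fbar}{\overline{\mathbb F}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Categorical equivalence of rings]{Categorical equivalence of rings:\\ term equivalence and change of primes}
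\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper describes all equivalences between varieties of associative rings with identity. Each is the composite of a change of primes and a term equivalence. A change of primes is an explicit functor, derived from the natural duality for finite fields, which affects only direct factors satisfying a law $x^n=x$. It follows that two finite $p$-rings are categorically equivalent if and only if they are weakly isomorphic. This settles the remaining case of the categorical equivalence problem for finite rings. We also list the rings categorically equivalent to a given torsion-free ring, prime ring or algebra over an infinite field, and we show that a finite commutative ring can be categorically equivalent to a non-commutative one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with how much of a ring can be recovered from the variety it generates, when that variety is regarded purely as a category. Rings $R$ and $S$ are \emph{categorically equivalent}, written $R\equiv S$, if some equivalence of categories $\var(R)\to\var(S)$ takes $R$ to $S$. The categories here consist of rings, so the notion is different from Morita equivalence of module categories. Our rings are associative and have an identity. They need not be finite or commutative.

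There are two familiar ways for rings to be categorically equivalent. They may be \emph{weakly isomorphic}, meaning that some bijection carries the term operations of one onto those of the other, as happens for $R$ and $R^{\op}$. Or they may have the same dual structure while living over different primes: Bergman and Berman \cite{BB} showed that $\F_{p^d}\equiv\F_{\ell^d}$ for any primes $p$ and $\ell$. For general algebras there are many further possibilities, described by McKenzie \cite{McK} in terms of matrix powers and invertible idempotent terms. One would like to know which of these occur within a classical type of algebra. Z\'adori \cite{Zad} proved that categorically equivalent finite groups are weakly isomorphic.

The problem for finite rings was taken up by Kaarli, Ko\v{s}ik and Waldhauser \cite{KKW}. They reduced it to \emph{$p$-rings}, that is, rings of $p$-power characteristic, and they settled both the semisimple case and the case of two different primes. This left the case of two finite $p$-rings for the same prime $p$. Here Kaarli and Waldhauser \cite{KW} proved that categorically equivalent rings have isomorphic additive groups and need the same number of generators, and they classified the rings of order $p^3$. To our knowledge the general case has remained open. For infinite rings the closest results known to us concern the self-equivalences of particular large categories, such as that of all rings \cite{CB} or that of the free associative algebras over an infinite field \cite{PZ}.

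The paper is arranged in the following way. Section~\ref{sec:equiv} fixes terminology and identifies the primes which an equivalence is able to move. Section~\ref{sec:dual} uses a natural duality to move them. Section~\ref{sec:finite} shows that, once this has been done, the orders of finite rings are preserved. The main theorem is proved in Section~\ref{sec:free} and applied in Section~\ref{sec:appl}.

Our method is to identify the equivalence functor itself, instead of collecting invariants of individual rings. The underlying set of the image of a ring $A$ is a hom-set $\Hom(P,A)$, for a fixed ring $P$, and we have to show that $P$ is free on one generator. We control the finite quotients of $P$ by counting homomorphisms, in the manner of Lov\'asz \cite{Lov}. These quotients force $P$ to be commutative, and a theorem of Costa \cite{Cos} on retracts of polynomial rings then applies. In particular we never need the structure of the non-commutative free rings of the variety.

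In summary, we prove that the two familiar constructions are the only ones. Every equivalence between varieties of rings is a change of primes followed by a term equivalence (Theorem~\ref{thm:main}). Consequently, for two $p$-rings, finite or not, and for rings of characteristic zero, categorical equivalence coincides with weak isomorphism (Corollary~\ref{cor:main}). For torsion-free rings, prime rings and algebras over infinite fields we obtain an explicit list of the equivalent rings (Theorem~\ref{thm:list} and Corollary~\ref{cor:prime}). Among finite rings, by contrast, even commutativity can be lost (Theorem~\ref{thm:comm}).

\section{Equivalences between varieties of rings}\label{sec:equiv}

We regard rings as algebras of type $(+,-,\cdot,0,1)$. Thus subrings contain $1$ and homomorphisms preserve it. Ideals are two-sided, and $[x,y]=xy-yx$. A variety $\V$ is treated as a category with all homomorphisms as its morphisms. We write $\U_{\V}$ for the forgetful functor into sets and $F_{\V}(n)$ for the free ring on $n$ generators. The ring $F_{\V}(0)$ is $\Z/m\Z$ for some $m\geq0$, and we call $m$ the \emph{characteristic} of $\V$. Let $\Pi(\V)$ be the set of primes $p$ with $\F_p\in\V$. These are the prime divisors of $m$, so that all primes occur when $m=0$.

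We begin with some standard facts. Each applies equally to a quasi-inverse of the given functor.

\begin{lem}\label{lem:basic}
Let $\Phi\colon\V\to\W$ be an equivalence between varieties of rings.
\begin{enumerate}
\item[(i)] $\Phi$ preserves products, pullbacks, injections and surjections. Hence it induces isomorphisms from the subring lattice and the ideal lattice of each $A\in\V$ to those of $\Phi(A)$.
\item[(ii)] $\Phi$ preserves the properties of being finitely generated, finite, residually finite, and projective with respect to surjections.
\item[(iii)] There is a bijection $\pi\colon\Pi(\V)\to\Pi(\W)$ such that $\Phi(\F_p)\cong\F_{\pi(p)}$ for all $p\in\Pi(\V)$.
\end{enumerate}
\end{lem}

\begin{proof}
In a variety the injections are the monomorphisms and the surjections are the regular epimorphisms. This gives (i) and the claim about projectivity. A ring $A$ is finitely generated if and only if the top of its subring lattice is compact. It is finite if and only if $\Hom(B,A)$ is finite for every finitely generated $B\in\V$, and it is residually finite if and only if it embeds in a product of finite members of $\V$. For (iii), note that the fields $\F_p$ are exactly the simple rings without proper subrings.
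\end{proof}

We call an equivalence $\Phi\colon\V\to\W$ a \emph{term equivalence} if $\U_{\W}\circ\Phi$ is naturally isomorphic to $\U_{\V}$. This agrees with the usual notion. Indeed, $\U_{\V}^n$ is represented by $F_{\V}(n)$, so by the Yoneda Lemma the natural transformations $\U_{\V}^n\to\U_{\V}$ are the $n$-ary term operations, and likewise for $\W$. Thus a term equivalence sends each $A\in\V$, up to natural isomorphism, to a ring with the same universe and the same term operations. The new basic operations are given by terms which do not depend on $A$, and so are the old operations in terms of the new. In particular $A$ and $\Phi(A)$ are weakly isomorphic. Conversely, it is well known that a weak isomorphism from $R$ to $S$ gives a term equivalence $\var(R)\to\var(S)$ taking $R$ to $S$.

\begin{lem}\label{lem:minimal}
Let $A$ be a finite ring which is directly indecomposable and not simple. Then every minimal ideal $N$ of $A$ satisfies $N^2=0$.
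\end{lem}

\begin{proof}
Otherwise $N^2=N$, so that $N$ is not contained in the nilpotent ideal $J(A)$. Then $N\cap J(A)=0$. Hence $N$ maps isomorphically onto an ideal of the semisimple ring $A/J(A)$, and so has an identity element $e$. For $a\in A$ we have $ea=eae=ae$. Thus $e$ is a central idempotent with $N=eA$ and $e\neq0,1$, a contradiction.
\end{proof}

Let $D_p=\F_p[t]/(t^2)$. The next lemma is a form of the observation of \cite{KKW} that only semisimple rings can change their prime.

\begin{lem}\label{lem:dualnumbers}
In the setting of Lemma~{\upshape\ref{lem:basic}}, if $D_p\in\V$ then $\pi(p)=p$.
\end{lem}

\begin{proof}
Put $\ell=\pi(p)$ and $B=\Phi(D_p)$. The ring $B$ is finite and has exactly three ideals, $0\subset N\subset B$. It has $\F_\ell$ as a subring, and $B/N\cong\F_\ell$. So $B=\F_\ell\oplus N$ additively, and $N^2=0$ by Lemma~\ref{lem:minimal}. Every subspace of $N$ is therefore an ideal, whence $\dim N=1$ and $B\cong D_\ell$. Finally $p-1=|\Aut D_p|=|\Aut D_\ell|=\ell-1$.
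\end{proof}

Accordingly we call a prime $p$ \emph{exceptional} for $\V$ if $\F_p\in\V$ and $D_p\notin\V$. We write $\V_p$ for the subvariety of $\V$ defined by $p\cdot1=0$.

\begin{lem}\label{lem:exceptional}
Let $\V$ have characteristic $m$ and let $p\in\Pi(\V)$. Then $p$ is exceptional if and only if $p^2\nmid m$ and $\V_p$ satisfies a law $x^{p^e}=x$ with $e\geq1$. In that case $m\neq0$ and the rings in $\V_p$ are commutative.
\end{lem}

\begin{proof}
Such a law fails in $D_p$, so the condition is sufficient. Now let $p$ be exceptional. The pairs $(a,a+pb)$ form a subring of $(\Z/p^2\Z)^2$, and $(a,a+pb)\mapsto a+bt$ maps this subring onto $D_p$. So $\Z/p^2\Z\notin\V$. This says that $p^2\nmid m$, and in particular $m\neq0$.

A non-zero element of square zero in a ring of characteristic $p$ generates a copy of $D_p$. Hence no ring in $\V_p$ has a non-zero nilpotent element. The ring $F_{\V_p}(1)$ is a quotient of $\F_p[x]$, and it is a proper quotient since $D_p\notin\V_p$. It is therefore a finite product of finite fields, and its free generator satisfies $x^{p^e}=x$ for some $e\geq1$. Commutativity follows from Jacobson's theorem.
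\end{proof}

\section{A natural duality for the exceptional primes}\label{sec:dual}

We now show that an exceptional prime really can be replaced by another. The reason is that the varieties concerned have a dual category which makes no reference to the prime. The duality is classical: it goes back to Arens and Kaplansky \cite{AK}, and it belongs to the natural duality theory of quasi-primal algebras \cite{CD}. We include a short proof of the form we need.

Let $\Delta$ be a finite non-empty set of positive integers which is closed under taking divisors. Let $\K(p,\Delta)$ be the variety generated by the fields $\F_{p^d}$ with $d\in\Delta$. Let $\X(\Delta)$ be the category of pairs $(X,\sigma)$, where $X$ is a Boolean space and $\sigma$ is a homeomorphism of $X$ each of whose orbits has its size in $\Delta$. The morphisms are the continuous maps commuting with $\sigma$.

We view the algebraic closure $\Fbar_p$ both as a ring and as a discrete space equipped with the Frobenius map. This gives two contravariant hom-functors:
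\begin{align*}
\D_p(A)&=\Hom(A,\Fbar_p), \quad\text{with the pointwise topology and } (\sigma h)(a)=h(a)^p;\\
\E_p(X,\sigma)&=\{\,f\colon X\to\Fbar_p \mid f \text{ is continuous and } f(\sigma z)=f(z)^p \text{ for all } z\in X\,\}.
\end{align*}

\begin{prop}\label{prop:duality}
The functors $\D_p$ and $\E_p$ give a dual equivalence between $\K(p,\Delta)$ and $\X(\Delta)$, under which $\F_{p^d}$ corresponds to a single orbit of size $d$. If $p$ is exceptional for $\V$, then $\V_p=\K(p,\Delta)$ for $\Delta=\{\,d\mid\F_{p^d}\in\V\,\}$.
\end{prop}

\begin{proof}
Fix $e\geq1$ and put $q=p^e$. We first consider all commutative $\F_p$-algebras $A$ satisfying $x^q=x$, and all Boolean spaces with a homeomorphism satisfying $\sigma^e=\mathrm{id}$. The maps in $\D_p(A)$ and in $\E_p(X,\sigma)$ then take their values in $\F_q$.

By Stone duality for $\F_q$, the functor $X\mapsto C(X,\F_q)$ is a dual equivalence from Boolean spaces to commutative $\F_q$-algebras satisfying $x^q=x$. The algebra $A\otimes\F_q$ is of this kind, so evaluation identifies it with $C(\D_p(A),\F_q)$. Under this identification the Frobenius map of the second factor becomes
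\[
f\longmapsto (f\circ\sigma^{-1})^p. \tag{1}
\]
Taking fixed points gives $A\cong\E_p\D_p(A)$. Conversely, for any $(X,\sigma)$, formula (1) defines a semilinear action of $\mathrm{Gal}(\F_q/\F_p)$ on $C(X,\F_q)$. By Galois descent, $C(X,\F_q)\cong\E_p(X,\sigma)\otimes\F_q$. Hence evaluation gives $(X,\sigma)\cong\D_p\E_p(X,\sigma)$.

The orbit of $h\in\D_p(A)$ has size $d$ exactly when $h(A)=\F_{p^d}$, and $A$ is a subdirect product of the fields $h(A)$. Take $e$ divisible by every member of $\Delta$. If $\D_p(A)\in\X(\Delta)$ then it follows that $A\in\K(p,\Delta)$. In the other direction, $\K(p,\Delta)$ satisfies $g(x)=0$, where $g$ is the product of the monic irreducible polynomials over $\F_p$ whose degrees lie in $\Delta$. Substituting a primitive element shows that $\F_{p^d}$ satisfies this law only if $d\in\Delta$. So the duality restricts as claimed.

For the last assertion, Lemma~\ref{lem:exceptional} shows that $\Delta$ is finite and that each $A\in\V_p$ is a subdirect product of its quotient fields $h(A)$. These fields belong to $\V$.
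\end{proof}

For any primes $p$ and $\ell$ we therefore have an equivalence $\E_\ell\D_p\colon\K(p,\Delta)\to\K(\ell,\Delta)$, which takes $\F_{p^d}$ to $\F_{\ell^d}$.

Now let $\V$ be any variety of rings, and let $p_1,\dots,p_r$ be its exceptional primes. By Lemma~\ref{lem:exceptional} there are finitely many, and $\V$ has characteristic $m_0p_1\cdots p_r$, where no $p_i$ divides $m_0$. Each $A\in\V$ decomposes canonically as
\[
A=A_0\times A_1\times\dots\times A_r,\qquad m_0A_0=0,\quad A_i\in\V_{p_i}\quad(1\leq i\leq r),
\]
and homomorphisms respect this decomposition. Choose distinct primes $\ell_1,\dots,\ell_r$, none of which divides $m_0$, and define
\[
\T(A)=A_0\times\E_{\ell_1}\D_{p_1}(A_1)\times\dots\times\E_{\ell_r}\D_{p_r}(A_r).
\]
The factors again have pairwise coprime characteristics. So the rings isomorphic to some $\T(A)$ form a variety $\V^{\T}$, and $\T\colon\V\to\V^{\T}$ is an equivalence. We call $\T$ a \emph{change of primes} of $\V$. When $r=0$ we take $\T$ to be the identity functor. This is always the case in characteristic zero.

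\section{The orders of finite rings}\label{sec:finite}

We next consider equivalences which move no prime. The fact that categorically equivalent finite $p$-rings have the same order is due to Kaarli and Waldhauser \cite{KW}. We give a direct proof to keep our account self-contained.

\begin{prop}\label{prop:order}
Let $\Phi\colon\V\to\W$ be an equivalence such that $\Phi(\F_p)\cong\F_p$ for all $p\in\Pi(\V)$. Then $|\Phi(A)|=|A|$ for every finite $A\in\V$. If $A$ is finite and simple then $\Phi(A)\cong A$.
\end{prop}

\begin{proof}
Write $A'=\Phi(A)$. Suppose first that $A=M_n(\F_{p^k})$. Then $A'$ is finite and simple and contains $\F_p$, so $A'\cong M_{n'}(\F_{p^{k'}})$ for some $n'$ and $k'$. The integer $n$ is the largest $r$ such that $\F_p^{\,r}$ embeds in $A$, and hence $n'=n$. If $n=1$ then $k=|\Aut A|=|\Aut A'|=k'$. Thus $\Phi$ and its quasi-inverse fix all finite fields up to isomorphism. For general $n$, the product $nk$ is the largest $j$ such that $\F_{p^j}$ embeds in $A$. Indeed $\F_{p^{nk}}$ does embed, while the simple $A$-module, of order $p^{nk}$, is a vector space over every subfield of $A$. So $n'k'=nk$, and $A'\cong A$.

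We now use induction on $|A|$. Since $\Phi$ preserves products, we may assume that $A$ is non-trivial, directly indecomposable and not simple. The same is then true of $A'$, so both rings have prime power order. The prime $p$ is the same for both, because it is determined by the simple quotient $\F_p$ of the smallest subring.

Let $N$ be a minimal ideal of $A$, and let $N'$ be the corresponding minimal ideal of $A'$. By induction $|A/N|=|A'/N'|$, and by Lemma~\ref{lem:minimal} we have $N^2=0$ and $N'^2=0$. The subring $C=\Z1+N$ is the inverse image in $A$ of the smallest subring of $A/N$. It therefore corresponds under $\Phi$ to $C'=\Z1+N'$. Moreover the kernel $N$ of $C\to A/N$ corresponds to the kernel $N'$ of $C'\to A'/N'$. Every additive subgroup of $N$ is an ideal of $C$, so the interval $[0,N]$ in the ideal lattice of $C$ has length $\log_p|N|$. The same holds for $N'$ in $C'$. These intervals are isomorphic, so $|N|=|N'|$ and $|A|=|A'|$.
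\end{proof}

\section{From finite rings to the free ring}\label{sec:free}

To pass from finite rings to arbitrary ones we call on a theorem of Costa \cite[Theorem~3.5 and the subsequent remark]{Cos}; see also \cite[Theorem~2.2]{CDDG}.

\begin{thm}[Costa]\label{thm:costa}
Let $k$ be a unique factorisation domain and let $Q$ be a $k$-algebra retract of $k[x_1,\dots,x_n]$. If $Q$ has transcendence degree $0$ over $k$ then $Q=k$. If it has transcendence degree $1$ then $Q\cong k[t]$.
\end{thm}

We say that a ring is \emph{monogenic} if it is generated by a single element.

\begin{lem}\label{lem:retract}
Let $k$ be $\Z$ or $\F_p$, and let $Q$ be a retract of $B=k[x_1,\dots,x_n]$. If every finite quotient of $Q$ is monogenic then $Q$ is monogenic.
\end{lem}

\begin{proof}
Regard $Q$ as a subring of $B$, with retraction $\rho\colon B\to Q$. Choose a homomorphism $\varepsilon\colon Q\to k$, and let $\mathfrak a=\ker\varepsilon$ and $\mathfrak b=\ker(\varepsilon\circ\rho)$. Since $\varepsilon\circ\rho$ is evaluation at a point of $k^n$, the $k$-module $\mathfrak b/\mathfrak b^2$ is free of rank $n$. The inclusion of $Q$ and the map $\rho$ exhibit $\mathfrak a/\mathfrak a^2$ as a direct summand of this module. So $\mathfrak a/\mathfrak a^2$ is free, of rank $r$ say.

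If $k=\Z$, let $p$ be any prime. In either case $Q/(pQ+\mathfrak a^2)$ is a finite ring of the form $\F_p\oplus M$, with $M^2=0$ and $\dim M=r$. It is monogenic, so $r\leq1$.

Let $L$ be the field of fractions of $k$. Then $Q\otimes_kL$ is a finitely generated domain over $L$, with a maximal ideal $\mathfrak a\otimes_kL$ whose cotangent space has dimension $r$. Its Krull dimension, which equals its transcendence degree, is therefore at most $1$. Now apply Theorem~\ref{thm:costa}.
\end{proof}

\begin{thm}\label{thm:count}
Let $\Phi\colon\V\to\W$ be an equivalence between varieties of rings such that $|\Phi(A)|=|A|$ for every finite $A\in\V$. Then $\Phi$ is a term equivalence.
\end{thm}

\begin{proof}
Let $F=F_{\V}(1)$, and choose $P\in\V$ with $\Phi(P)\cong F_{\W}(1)$. Then
\[
\U_{\W}\circ\Phi\cong\Hom(\Phi(P),\Phi(-))\cong\Hom(P,-)\quad\text{and}\quad\U_{\V}\cong\Hom(F,-).
\]
So it is enough to prove that $P\cong F$. By hypothesis,
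\[
|\Hom(P,A)|=|A|=|\Hom(F,A)|\quad\text{for every finite } A\in\V. \tag{2}
\]
The rings $F$ and $F_{\W}(1)$ are quotients of $\Z[x]$. Like all finitely generated commutative rings, they are residually finite. By Lemma~\ref{lem:basic}, $P$ is finitely generated, projective and residually finite.

\smallskip
\noindent\textbf{Step 1: the finite quotients of $P$.}\newline
For $B\in\{P,F\}$ let $s(B,A)$ be the number of surjective homomorphisms $B\to A$. Sorting homomorphisms by their images gives
\[
|\Hom(B,A)|=\sum_{C}s(B,C),
\]
where $C$ runs over the subrings of $A$. By (2) and induction on $|A|$, we have $s(P,A)=s(F,A)$ for every finite $A\in\V$. Hence every finite quotient of $P$ is a quotient of $F$. It is therefore monogenic, and in particular commutative. As $P$ is residually finite, $P$ is commutative.

\smallskip
\noindent\textbf{Step 2: $P$ is monogenic.}\newline
Being finitely generated and projective, $P$ is a retract of some $F_{\V}(n)$. Since $P$ is commutative, the retraction factors through the largest commutative quotient $B$ of $F_{\V}(n)$. So $P$ is a retract of $B$. The ring $B$ is free on $n$ generators in the variety of commutative members of $\V$. Let $m$ be the characteristic of $\V$.

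If $m=0$ then $\Z\in\V$. As $\Z$ generates the variety of all commutative rings, $B=\Z[x_1,\dots,x_n]$, and Lemma~\ref{lem:retract} applies.

Let $m>0$ and let $p$ be a prime dividing $m$. The ring $P/pP$ is a retract of $B/pB$, which is free in the variety of commutative members of $\V_p$. There are two cases.
\begin{enumerate}
\item[(a)] If $\F_p[x]\in\V$ then $\V$ contains all commutative $\F_p$-algebras, because $\F_p[x]$ is an infinite domain. So $B/pB=\F_p[x_1,\dots,x_n]$, and $P/pP$ is monogenic by Lemma~\ref{lem:retract}.
\item[(b)] Otherwise $\V_p$ satisfies a law $g(x)=0$ with $g\in\F_p[x]$ monic. Then $B/pB$ is finite. So $P/pP$ is finite, and it is monogenic by Step~1.
\end{enumerate}
By the Chinese Remainder Theorem there is an element $a\in P$ whose image generates $P/pP$ for every prime $p$ dividing $m$. Let $\Z[a]$ be the subring generated by $a$. The additive group $G=P/\Z[a]$ satisfies $pG=G$ for each such $p$, so $G=mG=0$. Thus $P=\Z[a]$.

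\smallskip
\noindent\textbf{Step 3: $P$ is free.}\newline
By Step~2 there is a surjection $\theta\colon F\to P$. For finite $A\in\V$, composition with $\theta$ is an injection $\Hom(P,A)\to\Hom(F,A)$, and by (2) it is a bijection. So $\ker\theta$ is contained in the kernel of every homomorphism from $F$ onto a finite ring. Since $F$ is residually finite, $\theta$ is an isomorphism.
\end{proof}

We can now put the pieces together.

\begin{thm}[Equivalence Theorem for varieties of rings]\label{thm:main}
Let $\Phi\colon\V\to\W$ be an equivalence between varieties of rings. Then there are a change of primes $\T\colon\V\to\V^{\T}$ and a term equivalence $\Psi\colon\V^{\T}\to\W$ such that $\Phi\cong\Psi\circ\T$. The functor $\Phi$ is itself a term equivalence if and only if $\Phi(\F_p)\cong\F_p$ for every exceptional prime $p$ of $\V$.
\end{thm}

\begin{proof}
Let $\pi$ be as in Lemma~\ref{lem:basic}, and let $p_1,\dots,p_r$ and $m_0$ be as in Section~\ref{sec:dual}. The primes dividing $m_0$ are not exceptional, so $\pi$ fixes them by Lemma~\ref{lem:dualnumbers}. Since $\pi$ is injective, the primes $\ell_i=\pi(p_i)$ are distinct and do not divide $m_0$. Let $\T$ be the associated change of primes, and let $\Psi$ be the composite of $\Phi$ with a quasi-inverse of $\T$. Then $\Psi(\F_p)\cong\F_p$ for every $p\in\Pi(\V^{\T})$. By Proposition~\ref{prop:order} and Theorem~\ref{thm:count}, $\Psi$ is a term equivalence.

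If $\pi$ fixes the exceptional primes then the same two results apply to $\Phi$ directly. The converse holds because a term equivalence preserves orders.
\end{proof}

\begin{coro}[Categorical equivalence of rings]\label{cor:main}
Let $R$ and $S$ be rings.
\begin{enumerate}
\item[(i)] $R\equiv S$ if and only if $S$ is weakly isomorphic to $\T(R)$ for some change of primes $\T$ of $\var(R)$.
\item[(ii)] Suppose that $R$ has characteristic zero, or that $R$ and $S$ are $p$-rings for the same prime $p$. Then $R\equiv S$ if and only if $R$ and $S$ are weakly isomorphic.
\end{enumerate}
\end{coro}

\begin{proof}
Equivalences preserve quotients, subrings and products, so $\var(R)^{\T}=\var(\T(R))$. Hence $R\equiv\T(R)$, and (i) follows from Theorem~\ref{thm:main}. In (ii), either there are no exceptional primes or $\Pi(\var(R))=\Pi(\var(S))=\{p\}$. In both cases the last assertion of the theorem applies.
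\end{proof}

For a finite ring $R$, the exceptional primes of $\var(R)$ are those whose primary component in $R$ is a non-trivial product of fields. A change of primes replaces each such component $\prod_j\F_{p^{d_j}}$ by $\prod_j\F_{\ell^{d_j}}$. So Corollary~\ref{cor:main}(i) gives the solution of the categorical equivalence problem for finite rings, and part (ii) contains the case which was not settled in \cite{KKW,KW}.

\section{Applications of the Equivalence Theorem}\label{sec:appl}

Theorem~\ref{thm:main} turns questions about functors into questions about polynomials. We show that these can be answered completely when there are infinitely many scalars, and that the finite case behaves differently.

\subsection*{Rings with infinitely many scalars}\

For a ring $R$ and an integer $\lambda$, let $R_\lambda$ be $R$ with its multiplication replaced by
\[
x*y=(1-\lambda)xy+\lambda yx.
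\]
Thus $R_0=R$ and $R_1=R^{\op}$. Direct calculation gives
\[
(x*y)*z-x*(y*z)=\lambda(1-\lambda)[y,[x,z]],\qquad x*y-y*x=(1-2\lambda)[x,y]. \tag{3}
\]
Suppose that $R$ has prime characteristic $p$ and that all its commutators are central. Then $R_\lambda$ is a ring for every $\lambda\in\F_p$. If $2\lambda\neq1$ then it has the same term operations as $R$, since
\[
xy=x*y+\lambda(1-2\lambda)^{-1}(x*y-y*x).
\]
Products of this shape are familiar from the study of automorphisms of categories of free algebras \cite{PZ,Tsu}. The calculation below is of the same kind as those made there.

\begin{thm}\label{thm:list}
Let $G$ be a non-zero algebra over an infinite integral domain $K$, and assume that $G$ is torsion-free as a $K$-module. Let $R$ be a ring with $\var(R)=\var(G)$. Then $S\equiv R$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $S\cong R$ or $S\cong R^{\op}$;
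\item[(b)] $R$ has prime characteristic $p$ and central commutators, and $S\cong R_\lambda$ for some $\lambda\in\F_p$ with $2\lambda\neq1$.
\end{enumerate}
\end{thm}

\begin{proof}
We have just seen that each condition is sufficient. Let $\V=\var(R)$, and let $k$ be the smallest subring of $K$, so that $k$ is $\Z$ or $\F_p$. As $\V$ contains the infinite domain $K$, it contains all commutative $k$-algebras. So $\V$ has no exceptional primes.

Suppose that $S\equiv R$. By Theorem~\ref{thm:main} there are non-commutative polynomials $x\oplus y$ and $x*y$ over $k$, and constants $0',1'\in k$, which define on each member of $\V$ a ring structure with the same term operations as the original one. On $R$ they yield a copy of $S$. We are free to transport this structure along a map $x\mapsto ax+b$, where $b\in k$ and $a$ is a unit of $k$.

\smallskip
\noindent\textbf{Step 1: commutative rings.}\newline
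After a translation we may assume that $0'=0$. Let $f,g\in k[x,y]$ be the commutative images of $\oplus$ and $*$. Both define associative operations on $k[x,y,z]$. If $f$ has degree $d$ in $x$, then $f(f(x,y),z)$ has degree $d^2$ in $x$, while $f(x,f(y,z))$ has degree at most $d$. So $d\leq1$. The same argument applies to $y$, and to $g$.

Since $0$ is neutral for $f$, we have $f=x+y+cxy$ for some $c\in k$. The $\oplus$-inverse of $x$ is a polynomial $h(x)$ with $(1+cx)h(x)=-x$, and this forces $c=0$. Since $g(x,0)=g(0,y)=0$, we have $g=axy$ for some $a\in k$, and $a\cdot1'=1$. After transport along $x\mapsto ax$, the operations $\oplus$ and $*$ agree with $+$ and $\cdot$ on every commutative member of $\V$.

\smallskip
\noindent\textbf{Step 2: homogeneity.}\newline
Let $\kappa\in K$ and $u,v\in G$. The elements $\kappa1$ and $u$ generate a commutative subring, so $(\kappa1)*u=u*(\kappa1)=\kappa u$. The ring axioms for $\oplus$ and $*$ now give
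\[
\kappa u\oplus\kappa v=\kappa(u\oplus v),\qquad(\kappa u)*v=\kappa(u*v)=u*(\kappa v).
\]
As $K$ is infinite and $G$ is torsion-free, we may compare coefficients of powers of $\kappa$. It follows that every homogeneous component of $x\oplus y$ of degree other than $1$ vanishes on $G$, and hence on $\V$. So does every bihomogeneous component of $x*y$ of bidegree other than $(1,1)$. By Step~1, the variety $\V$ therefore satisfies $x\oplus y=x+y$ and $x*y=(1-\lambda)xy+\lambda yx$ for some $\lambda\in k$. Thus $S\cong R_\lambda$.

\smallskip
\noindent\textbf{Step 3: the possible values of $\lambda$.}\newline
If $R$ is commutative or $\lambda\in\{0,1\}$ then (a) holds, so assume otherwise. By (3), associativity of $*$ makes all commutators central in $G$, and hence in $R$. The product $xy$ is a term in the new operations, so on $G$ it equals a $k$-linear combination of $*$-monomials. These monomials are bihomogeneous. Comparing coefficients as in Step~2, we find $\gamma,\delta\in k$ such that $G$ satisfies $xy=\gamma\,(x*y)+\delta\,(y*x)$. By (3) it then satisfies
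\[
[x,y]=(\gamma-\delta)(1-2\lambda)[x,y].
\]
Since $G$ is torsion-free and not commutative, $1-2\lambda$ is a unit of $k$. For $k=\Z$ this would give $\lambda\in\{0,1\}$. So $k=\F_p$ and (b) holds.
\end{proof}

Taking $G=R$, we see that the theorem covers every non-zero algebra over an infinite field. For two other large classes, case (b) gives nothing new.

\begin{coro}\label{cor:prime}
Let $R$ be a ring with torsion-free additive group, or a prime ring which is not a finite field. Then $S\equiv R$ if and only if $S\cong R$ or $S\cong R^{\op}$.
\end{coro}

\begin{proof}
For torsion-free rings take $K=\Z$. A prime ring of characteristic zero is torsion-free, so let $R$ be prime of characteristic $p$. If $R$ is finite then $R\cong M_n(\F_q)$ with $n\geq2$. This ring contains $D_p$, so $S\cong R$ by Lemma~\ref{lem:dualnumbers} and Proposition~\ref{prop:order}.

Let $R$ be infinite. If it satisfies no non-trivial polynomial identity over $\F_p$, then it generates the variety of all $\F_p$-algebras. In this case take $G$ to be the free algebra of countable rank over $K=\F_p[t]$. Otherwise let $K$ be the centre of $R$ and take $G=R$, which is torsion-free over the domain $K$. By the Posner--Rowen theorem \cite{Row}, $R$ embeds in an algebra of finite dimension over the field of fractions of $K$. Hence $K$ is infinite. So Theorem~\ref{thm:list} applies in both cases.

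Finally, suppose that commutators are central in $R$. Then $x[x,y]=[x,xy]$ is central, so $[x,y]^2=[x[x,y],y]=0$. A central element of square zero in a prime ring is zero. Thus $R$ is commutative and $R_\lambda=R$.
\end{proof}

In general, case (b) of the theorem cannot be omitted.

\begin{ex}
Let $K$ be any field of characteristic $p\geq5$. For $a\in\F_p\setminus\{1,-1\}$ put
\[
Q(a)=K\langle x,y\rangle/(x^2,\ y^2,\ yx-axy).
\]
This algebra has basis $1,x,y,xy$, and its commutators are central. In $Q(0)_\lambda$ we have $x*y=(1-\lambda)xy$ and $y*x=\lambda xy$. Taking $\lambda=a/(1+a)$ gives $Q(0)_\lambda\cong Q(a)$, with $2\lambda\neq1$. So all the rings $Q(a)$ are categorically equivalent.

The elements of square zero in $Q(a)$ are those of $Kx+Kxy$ and of $Ky+Kxy$. If two such elements $u,v$ satisfy $uv\neq0$ and $vu=b\,uv$, with $b\in\F_p$, then $b=a$ or $ab=1$. Hence $Q(a)\cong Q(b)$ only in these cases. Interchanging $x$ and $y$ shows that $Q(a)^{\op}\cong Q(a)$. We obtain $(p-1)/2$ categorically equivalent rings, no two of which are isomorphic or anti-isomorphic.
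\end{ex}

\subsection*{Commutativity}\

By Theorem~\ref{thm:list}, a commutative algebra over an infinite field is categorically equivalent only to its isomorphic copies. Over a finite field the Frobenius map supplies further multiplications.

\begin{thm}\label{thm:comm}
For every prime $p$, the finite commutative local ring $R=\F_p[x,y]/(x,y)^{p+2}$ is categorically equivalent to a non-commutative ring.
\end{thm}

\begin{proof}
Let $J$ be the maximal ideal of $R$. Write $u\in R$ as $\bar u+j(u)$, with $\bar u\in\F_p$ and $j(u)\in J$. Since $p^2\geq p+2$, we have $j(u)=u-u^{p^2}$. So the following are term operations:
\[
c(u,v)=j(u)^p\,j(v),\qquad u\circ v=uv+c(u,v).
\]
The map $c$ is biadditive, takes its values in $J^{p+1}$, and vanishes when either argument lies in $\F_p+J^2$. Moreover $j(uv)\equiv\bar u\,j(v)+\bar v\,j(u)$ modulo $J^2$, and $c(u,v)w=\bar w\,c(u,v)$. It follows that $(u\circ v)\circ w$ and $u\circ(v\circ w)$ are both equal to
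\[
uvw+\bar u\,c(v,w)+\bar v\,c(u,w)+\bar w\,c(u,v).
\]
Hence $S=(R;+,-,\circ,0,1)$ is a ring. It is not commutative, because $x\circ y-y\circ x=x^py-xy^p\neq0$.

It remains to recover the original multiplication from $S$. The displayed formula and induction show that a $\circ$-product of three or more elements of $J$ equals their ordinary product. The elements of $\F_p$ are central in $S$, so the $p^2$-th power of $u$ in $S$ is $\bar u$. Thus $j$ is a term operation of $S$. So is $c$, since $c(u,v)$ is a product of $p+1\geq3$ elements of $J$. Therefore $uv=u\circ v-c(u,v)$ is a term operation of $S$, and $R$ and $S$ are weakly isomorphic.
\end{proof}

In particular, a variety of commutative rings can be equivalent, as a category, to a variety with non-commutative members.

\section{Concluding remarks}\label{sec:concl}

The counting argument is not special to rings. Let $\Phi$ be an equivalence between locally finite varieties of any types, and suppose that it preserves the orders of finite algebras. The algebras $P$ and $F$ in the proof of Theorem~\ref{thm:count} are then finite, so the count in Step~1 already gives $P\cong F$. Thus an equivalence between locally finite varieties is a term equivalence exactly when it preserves the orders of finite algebras. Ring theory is needed to show that orders can change only through a change of primes, and to dispense with local finiteness.

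We should also mark the limits of our results. For arbitrary rings, Corollary~\ref{cor:main} characterises categorical equivalence by means of weak isomorphism, as Z\'adori's theorem does for finite groups. We have listed the weakly isomorphic rings only in the cases covered by Theorem~\ref{thm:list} and Corollary~\ref{cor:prime}. Theorem~\ref{thm:comm} shows that any such list for finite local rings would have to be more complicated. Finally, our arguments use the identity element throughout, and we have not treated varieties of rings without identity.

\end{document}
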